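\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Remarks}[equation]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\Ms}{\mathfrak M^{\mathrm s}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
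\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\Htop}{H_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Quiver Varieties and Branching to Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima expressed the direct images of intersection cohomology sheaves under two families of partial resolutions of quiver varieties in terms of branching multiplicities. We prove such a formula for every graph and for every pair of stability parameters of which one refines the other. The branching is to the centralizer of the stability parameter in a Kac--Moody algebra. We find all summands, including those on non-regular strata and their local systems, and we show that the centralizer acts by correspondences over the partial resolution. This answers two questions left open in Nakajima's paper.
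\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{N98} Nakajima realized the integrable highest weight modules $V(\bw)$ of a symmetric Kac--Moody algebra $\g$ in the top homology of the fibers of the morphism from a smooth quiver variety to the affine one, $\M_0$. A non-generic stability parameter $\zeta$ gives an intermediate variety $\M_\zeta$. In \cite{N09} he applied the method of Borho and MacPherson \cite{BM} to $\pi_{0,\zeta}\colon\M_\zeta\to\M_0$ for two kinds of parameters. If all $\zeta_i\ge0$, the multiplicities of the regular strata in the direct image of the IC sheaf are branching multiplicities from $\g$ to a Levi subalgebra \cite[Theorem~5.6]{N09}. If $\g$ is affine and $\zeta$ has level zero, certain sums of multiplicities are branching multiplicities to an affine subalgebra \cite[Theorem~5.15]{N09}.

These theorems have three limitations. In indefinite type they miss many parameters, even up to the Weyl group action. They say nothing about non-regular strata in indefinite type. Finally, the second theorem is an identity of characters only, and the comparison of the actions of the two Lie algebras is left open.

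In this paper we remove all three. For any $\zeta\in\R^I$ consider its centralizer
\[
 \g^\zeta=\h\oplus\bigoplus_{\zeta\cdot\alpha=0}\g_\alpha,
\]
and let $V^\zeta(\nu)$ be the irreducible $\g^\zeta$-module of highest weight $\nu$. This subalgebra need not be a Kac--Moody algebra. For example, for two vertices joined by three edges and $\zeta=(1,-1)$, it is infinite dimensional and has no real root. We prove
\begin{equation}\label{eq:intro}
 (\pi_{0,\zeta})_*IC(\Ms_\zeta(\bv,\bw))\cong
 \bigoplus_{\bv'}\Hom_{\g^\zeta}\big(V^\zeta(\bw-\bv),V(\bw-\bv')\big)\otimes IC(\Ms_0(\bv',\bw))
 \ \oplus\ \mathcal R,
\end{equation}
where $\mathcal R$ is the sum of the terms on non-regular strata. We also compute $\mathcal R$. In fact our main result, Theorem~\ref{thm:main}, gives the complete decomposition for any graph, with or without edge loops and framing, any value of the moment map, and any morphism $\M_\zeta\to\M_\eta$ obtained by degenerating the stability parameter. To each stratum we attach an ordinary Kac--Moody algebra. In the framed case the multiplicity space is a branching space for this algebra, and the monodromy acts by diagram automorphisms. Each multiplicity is the number of irreducible components of a variety of stable nilpotent modules.

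We then show that, for an arbitrary chamber adjacent to $\zeta$, the subalgebra $\g^\zeta$ acts by correspondences over $\M_\zeta$. The multiplicity space in \eqref{eq:intro}, which is naturally a subspace of $V(\bw-\bv')$, is exactly the space of highest weight vectors for $\g^\zeta$ (Theorem~\ref{thm:action}). This supplies the comparison missing in \cite[Section~5.3]{N09}. We also settle the question of \cite[Remark~2.24]{N09}, whether all strata in the image of a smooth quiver variety are relevant. They are not, and Corollary~\ref{cor:relevant} says which ones are.

Let us describe the relation to other work. The closest is that of Davison, Hennecart and Schlegel Mejia \cite{DHS}. They show that the BPS algebra of a 2-Calabi--Yau category is half of a generalized Kac--Moody algebra generated by IC sheaves, and they deduce a decomposition of the cohomology of smooth quiver varieties. For generic $\zeta$ and $\eta=0$, Theorem~\ref{thm:main} is another form of their description. Our concern is the case where the source $\M_\zeta$ is singular. One could presumably reach the dimensions of our multiplicity spaces by combining \cite{DHS} with the wall-crossing invariance of BPS sheaves \cite{Toda}, but we know of no such statement in the literature, and our proof uses neither.

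The counting of components by Harder--Narasimhan filtrations is taken from \cite{CBV,BKT}. Stable components were related to root spaces in \cite{FMV,CBV,Tin}, and our triangularity arguments follow Lusztig \cite{Lu2}. Dimension estimates like those in Section~\ref{sec:loops} appear in \cite{CB2,Bo}. The class $\Theta$ of Section~\ref{sec:conv} is modelled on the nonabelian stable envelope \cite{AO}, and the operator $\partial$ on the Lagrangian residue of \cite{MO}. Proposition~\ref{prop:commutator} is a top degree analog of the compatibility of that envelope with the BPS Lie bracket, due to Botta and Davison \cite{BD}.

Sheaves and Borel--Moore homology have coefficients in $\C$. We do not treat coefficients of positive characteristic.

\section{Partial resolutions}\label{sec:partial}

\subsection{Modules and extensions}

Let $Q$ be a finite graph with vertex set $I$ and with $g_i$ edge loops at $i$. Let $H$ be the set of oriented edges and fix an orientation $\Omega\subset H$. The coordinate vectors of $\Z^I$ are $\alpha_i$. Put $|d|=\sum d_i$ and
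\[
 \langle d,d'\rangle=\sum_i d_id_i'-\sum_{h\in\Omega}d_{\mathrm o(h)}d'_{\mathrm i(h)},\qquad
 (d,d')=\langle d,d'\rangle+\langle d',d\rangle,\qquad p(d)=1-\langle d,d\rangle .
\]
For $I$-graded vector spaces let $\mathrm L(V,V')=\bigoplus_i\Hom(V_i,V'_i)$ and $\mathrm E(V,V')=\bigoplus_{h\in H}\Hom(V_{\mathrm o(h)},V'_{\mathrm i(h)})$. If $\dim V=d$, the group $G_d=\prod\mathrm{GL}(V_i)$ acts on $\bM(d)=\mathrm E(V,V)$ with moment map $\mu(B)_i=\sum_{\mathrm i(h)=i}\varepsilon(h)B_hB_{\bar h}$, where $\varepsilon=1$ on $\Omega$ and $-1$ elsewhere. Note that $\frac12\dim\bM(d)-\dim G_d=p(d)-1$.

Fix $\lambda\in\C^I$. A \emph{module} is a point of $\mu^{-1}(\lambda)$, and $\cX(d)=[\mu^{-1}(\lambda)/G_d]$ is the stack of modules. For an invariant constructible set $Y$ of modules we write $\dim[Y]=\dim Y-\dim G_d$. If $\lambda_i=0$, we have the module $S_i$ of dimension $\alpha_i$ with $B=0$. When $\lambda=0$, the iterated extensions of the $S_i$ are called \emph{nilpotent}. They form a closed subvariety $\Lambda(d)\subset\bM(d)$.

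For $d=d'+d''$ let $\mathcal E$ be the stack of pairs of modules $T\subset M$ of dimensions $d'$, $d$. We have morphisms
\[
 \cX(d')\times\cX(d'')\xleftarrow{\ q\ }\mathcal E\xrightarrow{\ \varpi\ }\cX(d),\qquad q=(T,M/T),\quad\varpi=M,
\]
and $\varpi$ is representable and proper. We call $T$ a \emph{torsion submodule} if $\Hom(T,M/T)=0$.

\begin{Lemma}\label{lem:ext}
The fiber of $q$ over $(T,N)$ is irreducible of dimension $-(d',d'')+\dim\Hom(T,N)$. The morphism $q$ is smooth over the open set where $\Hom(T,N)=0$.
\end{Lemma}

\begin{proof}
The off-diagonal block of the moment map equation is a linear map $\mathrm E(N,T)\to\mathrm L(N,T)$. The kernel of its transpose is $\Hom(T,N)$. The fiber of $q$ is the quotient of the kernel of this linear map by the additive group $\mathrm L(N,T)$. Both assertions follow, as $\dim\mathrm E(N,T)-2\dim\mathrm L(N,T)=-(d',d'')$.
\end{proof}

\subsection{Stability}\label{subsec:stab}

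Let $\zeta\in\R^I$ with $\zeta\cdot d=0$. A module of dimension $d$ is \emph{$\zeta$-semistable} (resp.\ \emph{$\zeta$-stable}) if $\zeta\cdot\dim T\le0$ (resp.\ $<0$) for all nonzero proper submodules $T$. The quotient $\M_\zeta(d)$ of \cite{King} parametrizes the sums $\gr_\zeta M$ of the stable Jordan--H\"older factors of semistable modules $M$. Its stable locus $\Ms_\zeta(d)$ is empty or smooth of dimension $2p(d)$. We write $IC(\Ms_\zeta(d))$ for the IC sheaf of its closure, which is zero if the locus is empty.

If $\Ms_\zeta(d)\ne\varnothing$, then $d$ is a root, and $p(d)>\sum p(\beta_t)$ for each decomposition of $d$ into at least two positive roots $\beta_t$ orthogonal to $\zeta$ and $\lambda$ \cite{CB1,BS}. In particular
\begin{equation}\label{eq:hyp}
 d\ \text{ is not of the form }\ rd'\ \text{ with }\ r\ge2,\ d'\in\Z^I,\ p(d')=1 .
\end{equation}
So nothing is lost when we assume \eqref{eq:hyp} below.

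Let also $\eta\cdot d=0$. We say that $\zeta$ \emph{refines} $\eta$ if $\zeta$ and $\eta+\epsilon\zeta$ have the same semistable modules and the same stable modules of dimension $d$ for small $\epsilon>0$. This holds if $\eta=0$, and more generally if $\eta$ is in the closure of the face containing $\zeta$ \cite[Lemma~2.12]{N09}. There is then a projective morphism $\pi_{\eta,\zeta}\colon\M_\zeta(d)\to\M_\eta(d)$. In proofs we replace $\zeta$ by $\eta+\epsilon\zeta$, which only rescales $\zeta$ on $\eta^\perp$. Then $\zeta\cdot d'$ has the sign of $\eta\cdot d'$ whenever $0\le d'\le d$ and $\eta\cdot d'\neq0$.

Framed quiver varieties are a special case \cite{CB1}. Given $\bw=(w_i)$, add a vertex $\infty$ joined to $i$ by $w_i$ edges, and put $\zeta_\infty=-\zeta\cdot\bv$, $\lambda_\infty=-\lambda\cdot\bv$. Then $\M_\zeta(\bv,\bw)$ is $\M_\zeta(d)$ for $d=(\bv,1)$, and \eqref{eq:hyp} is automatic. We call $\zeta$ \emph{generic} if $\zeta\cdot\bv'\ne0$ for all $0<\bv'\le\bv$. Every chamber contains generic parameters.

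\subsection{Strata and local structure}\label{subsec:local}

Let $x=\bigoplus_{k\in K}M_k^{\oplus n_k}\in\M_\eta(d)$, where the $M_k$ are pairwise non-isomorphic $\eta$-stable modules of dimensions $\beta_k$, and $n_k>0$. The points of the same \emph{type} $(\beta_k,n_k)_{k\in K}$ form a stratum $\cO$. Let $\widetilde\cO\subset\prod_k\Ms_\eta(\beta_k)$ be the set of tuples with distinct entries, and let $\fS_\cO$ be the group of permutations of $K$ which preserve $(\beta_k,n_k)$. Then $\widetilde\cO\to\cO$ is a Galois covering with group $\fS_\cO$, and $\dim\cO=2\sum_kp(\beta_k)$. We regard representations of $\fS_\cO$ as local systems on $\cO$.

The \emph{local graph} $\widehat Q$ has vertex set $K$, with $p(\beta_k)$ loops at $k$ and $-(\beta_k,\beta_l)$ edges between $k\neq l$. We use the slice theorem in the following form (\cite[Section~4]{CB2}, \cite[Theorem~3.3]{BS}; see also \cite[Section~2.7]{N09}). Locally in the \'etale topology of the quotient, the $G_d$-variety of $\eta$-semistable modules near $x$ is isomorphic to $G_d\times^{G_n}\widehat\mu^{-1}(0)$ near $[1,0]$. Thus $\M_\eta(d)$, with its stratification, is locally a product along $\cO$, and
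\begin{equation}\label{eq:slice}
 X_x:=\{M\mid\gr_\eta M=x\}\ \cong\ G_d\times^{G_n}\widehat\Lambda(n).
\end{equation}

\begin{Lemma}\label{lem:sub}
Let $M=[1,\widehat B]$ in \eqref{eq:slice}. The submodules $T\subset M$ with $\eta\cdot\dim T=0$ are the subspaces $\bigoplus M_k\otimes T_k$, where $\bigoplus T_k$ is a submodule of $\widehat B$. If $\zeta$ refines $\eta$, then $M$ is $\zeta$-stable if and only if $\widehat B$ is stable for $\widehat\zeta=(\zeta\cdot\beta_k)_k$.
\end{Lemma}

\begin{proof}
A graded subspace $T$ is a submodule if and only if a cocharacter with weight $1$ on $T$ and weight $0$ on a complement has a limit on $M$. If $\eta\cdot\dim T=0$, this limit lies in $X_x$. Project to $G_d/G_n$, the orbit of $[1,0]=\bigoplus M_k^{\oplus n_k}$. We see that $T$ is a submodule of this direct sum as well, so $T=\bigoplus M_k\otimes T_k$. For such a subspace we can choose the cocharacter in $G_n$, and then it has a limit on $M$ if and only if it has one on $\widehat B$. The second assertion follows from the first.
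\end{proof}

\section{Nilpotent varieties and edge loops}\label{sec:loops}

Local graphs have edge loops even if $Q$ has none. In this section we show how to remove them. We take $\lambda=0$.

\subsection{Top components}

If $Q$ has no loops, $\Lambda(d)$ has pure dimension $\frac12\dim\bM(d)$ \cite[Theorem~12.3]{Lu1}. In general put $g(d)=\sum_{d_i\ne0}g_i$. A submodule $T$ of a module of dimension $d$ is \emph{whole} if $\dim T_i\in\{0,d_i\}$ for all $i$ with $g_i>0$.

We attach to $(Q,d)$ a graph $Q^\flat$ without loops, whose vertex set is the support of $d$. Put $t_i=d_i$ if $g_i>0$, and $t_i=1$ otherwise. Delete all loops, replace each edge between $i\ne j$ by $t_it_j$ edges, and put $d_i^\flat=d_i/t_i$. Choose bases at the vertices with loops, and split each $B_h$ into blocks accordingly. This identifies $\bM(d)$ with the product of $\bM^\flat(d^\flat)$ and the space of maps along the loops. Put $\cN=\prod_{g_i>0}\Lambda(d_i\alpha_i)$.

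\begin{Proposition}\label{prop:top}
\textup{(1)} We have $\dim[\Lambda(d)]\le p(d)-1-g(d)$.

\textup{(2)} Call an irreducible component \emph{top} if it has this dimension. Every torsion submodule of a general module in a top component is whole.

\textup{(3)} If $g_i\ge2$ and $d_i\ge2$ for some $i$, there is no top component. Otherwise the top components are the varieties $Z\times\cN$, where $Z$ runs over all components of $\Lambda^\flat(d^\flat)$.
\end{Proposition}

\begin{proof}
First let $d=n\alpha_i$ and $g=g_i$. The case $g=0$ is trivial, so let $g\ge1$. Consider the modules whose radical layers have dimensions $n_1,\dots,n_s$, starting from the top. For the radical $T$ of such a module $M$ we have $M/T=S_i^{\oplus n_1}$ and $\dim\Hom(T,M/T)=n_1n_2$. By Lemma~\ref{lem:ext} and induction on $s$, they form a stack of dimension at most
\[
 -\sum_jn_j^2+(2g-2)\sum_{j<k}n_jn_k+\sum_jn_jn_{j+1}
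 =(g-1)\Big(n^2-\sum_jn_j^2\Big)-\Big(\sum_jn_j^2-\sum_jn_jn_{j+1}\Big).
\]
The last bracket is at least $1$, and $\sum n_j^2\ge n$. Hence
\[
 \dim[\Lambda(n\alpha_i)]\le p(n\alpha_i)-1-g-(g-1)(n-1).
\]
If $n=1$, the variety is a point. If $g=1$, it is the variety of commuting pairs of nilpotent matrices, which is irreducible of dimension $n^2-1$ \cite{Bar}. In both cases it is top. This proves (1) and (3) for one vertex.

For general $d$, let $\Lambda'(d)\subset\Lambda(d)$ consist of the modules which have a flag of whole submodules with each subquotient supported at one vertex. We prove by induction on $|d|$ that (1) holds, with strict inequality for $\Lambda(d)\setminus\Lambda'(d)$. We may assume that the support of $d$ has at least two vertices. A nilpotent module $M$ has a quotient $S_i$ for some $i$. The submodule $T$ generated by the spaces at the vertices $j\ne i$ is nonzero, proper and torsion. By Lemma~\ref{lem:ext} and induction, the modules with a torsion submodule of dimension $d'\ne0,d$ form a stack of dimension at most
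\begin{equation}\label{eq:torsionbound}
 \big(p(d')-1-g(d')\big)+\big(p(d'')-1-g(d'')\big)-(d',d'')=p(d)-1-g(d')-g(d'').
\end{equation}
We have $g(d')+g(d'')\ge g(d)$, with equality exactly when the submodule is whole. If $M\notin\Lambda'(d)$, then either $T$ is not whole, or $T\notin\Lambda'(d')$, or $M/T\notin\Lambda'(d'')$. In each case the bound becomes strict. This completes the induction, and (2) follows from \eqref{eq:torsionbound}.

We claim that $\Lambda'(d)=\Lambda^\flat(d^\flat)\times\cN$. Let $B^\flat$ be the part of $B\in\bM(d)$ in $\bM^\flat(d^\flat)$. The whole subspaces invariant under $B$ are the subspaces invariant under $B^\flat$. So a flag as above exists if and only if $B^\flat$ is nilpotent. Suppose that this is so, and let $g_i>0$. As $d_i^\flat=1$, every path of $Q^\flat$ from $i$ to itself acts by zero. Thus the edges which are not loops contribute nothing to $\mu(B)_i$ or to $\mu^\flat(B^\flat)_i$, and the equation at $i$ involves only the loops. At the other vertices $\mu$ and $\mu^\flat$ agree. The claim follows. Now (3) follows from the case of one vertex, since $\Lambda^\flat(d^\flat)$ has pure dimension $\frac12\dim\bM^\flat(d^\flat)$.
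\end{proof}

\subsection{Stability of top components}

Let $\zeta\cdot d=0$. We call a component \emph{stable} or \emph{semistable} if its general module is so.

\begin{Lemma}\label{lem:repeat}
Let $M$ be general in a semistable top component. A stable factor $N$ of $M$ with $p(\dim N)\ge2$ occurs only once.
\end{Lemma}

\begin{proof}
Let $d^1,d^2,\dots$ be the dimensions of the distinct stable factors of $M$. These factors are nilpotent. By Proposition~\ref{prop:top}(1) the point $x=\gr_\zeta M$ moves in a family of dimension at most $\sum_j(p(d^j)-g(d^j))$. Apply the same proposition to the local graph at $x$. By \eqref{eq:slice} we get $\dim[X_x]\le p(d)-1-\sum_jp(d^j)$, with strict inequality if a factor with $p(d^j)\ge2$ is repeated. The sum of the two bounds is at most $p(d)-1-g(d)$, so neither can be strict.
\end{proof}

\begin{Lemma}\label{lem:flat}
Assume \eqref{eq:hyp} and put $\zeta_i^\flat=t_i\zeta_i$. A top component $Z\times\cN$ is $\zeta$-stable if and only if $Z$ is $\zeta^\flat$-stable.
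\end{Lemma}

\begin{proof}
Stability for $\zeta^\flat$ is the condition of $\zeta$-stability imposed on whole submodules only. So we must show that a general $M\in Z\times\cN$ which is not stable has a whole submodule violating stability. By Proposition~\ref{prop:top}(2) a torsion submodule will do. If $M$ is not semistable, take the first term of its Harder--Narasimhan filtration. If $M$ is semistable, choose a stable quotient $N$, and let $T$ be the smallest submodule such that $M/T$ is an iterated extension of copies of $N$. It is torsion and $\zeta\cdot\dim T=0$, so we are done unless $T=0$.

If $T=0$, then $d=rd'$ with $d'=\dim N$ and $r\ge2$. Lemma~\ref{lem:repeat} and \eqref{eq:hyp} give $p(d')=0$. The existence of $N$ gives $p(d')-g(d')\ge0$. So there are no loops in the support of $d$, and every submodule is whole.
\end{proof}

\section{Stable components and centralizers}\label{sec:stable}

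In this section $\lambda=0$ and $Q$ has no loops. Let $\g$ be its Kac--Moody algebra and $\n$ the subalgebra generated by the $f_i$, graded by $\deg f_i=\alpha_i$. Put $\n^\zeta=\bigoplus_{\zeta\cdot\alpha=0}\n_\alpha$.

\subsection{The Hall product}\label{subsec:hall}

For components $Z'\subset\Lambda(d')$ and $Z''\subset\Lambda(d'')$, let $\mathcal E^\circ(Z',Z'')$ be the open part of $q^{-1}(Z'\times Z'')$ where $T$ is torsion. By Lemma~\ref{lem:ext} it is empty or irreducible of dimension $p(d)-1=\dim[\Lambda(d)]$. Suppose that a torsion submodule $T$ is chosen, by a constructible rule, in a general module $M$ of a component $Z\subset\Lambda(d)$. By dimension, the pairs $T\subset M$ are dense in one of the stacks $\mathcal E^\circ(Z',Z'')$. Hence $T$ and $M/T$ are general in $Z'$ and $Z''$, and
\begin{equation}\label{eq:generic}
 Z\ \text{ is the closure of }\ \varpi(\mathcal E^\circ(Z',Z'')).
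\end{equation}

A \emph{word} of a component is a sequence $i_1i_2\cdots$ such that a general module in it has a composition series with factors $S_{i_1},S_{i_2},\dots$, read from the top.

\begin{Lemma}\label{lem:words}
A component of $\Lambda(d)$ is determined by its set of words.
\end{Lemma}

\begin{proof}
Choose a letter $i$ with which some word of $Z$ begins, and let $c$ be maximal such that some word begins with $i^c$. A general $M\in Z$ has a unique submodule $T$ with $M/T=S_i^{\oplus c}$, and $T$ is torsion. The words of the component $Z'$ in \eqref{eq:generic} are the sequences $\mathbf j$ such that $i^c\mathbf j$ is a word of $Z$. By induction they determine $Z'$, and hence $Z$.
\end{proof}

The Hall product \cite{SV} of cycles $a$ on $\cX(d')$ and $b$ on $\cX(d'')$ is
\[
 a*b=(-1)^{\langle d',d''\rangle}\varpi_*q^!(a\times b).
\]
Here $q^!$ is the pull-back to the bundle of off-diagonal blocks, followed by the refined intersection with the off-diagonal moment map equation. Where $\Hom(T,N)=0$, it is the ordinary smooth pull-back. The product is associative. We use the following theorem of Davison \cite[Theorem~6.6]{Dav} and Hennecart \cite[Theorem~1.2]{Hen}: the assignment $f_i\mapsto[\Lambda(\alpha_i)]$ defines an algebra isomorphism
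\begin{equation}\label{eq:U}
 \bU(\n)\cong\bigoplus_d\Htop(\Lambda(d)).
\end{equation}
Thus the irreducible components form a basis of $\bU(\n)$.

\subsection{Semistable and stable components}

If $M$ is semistable and $\zeta\cdot\dim T=0$, then $T$ and $M/T$ are semistable. So the components which are not semistable span an ideal of $\bigoplus_{\zeta\cdot d=0}\bU(\n)_d$. Let $\bU^\zeta$ be the quotient. The semistable components form a basis of it.

\begin{Proposition}\label{prop:ss}
The natural homomorphism $\bU(\n^\zeta)\to\bU^\zeta$ is an isomorphism.
\end{Proposition}

\begin{proof}
We use the slope $\zeta\cdot d/|d|$ and the corresponding notion of semistability for all $d$. Let $\n(\tau)$ be the sum of the root spaces of slope $\tau$. For $d$ of slope $\tau$, let $u(d)=\dim\bU(\n(\tau))_d$, and let $s(d)$ be the number of semistable components of $\Lambda(d)$. By the PBW theorem, $\bU(\n)$ is the tensor product of the $\bU(\n(\tau))$ in decreasing order of $\tau$. A PBW monomial of degree $d$ which involves two or more slopes is supported on modules with a submodule of larger slope. Therefore $\bU(\n(\tau))_d$ surjects onto the span of the semistable components, and $s(d)\le u(d)$.

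Now apply \eqref{eq:generic} repeatedly to the Harder--Narasimhan filtration. A component of $\Lambda(d)$ is determined by a sequence of semistable components of decreasing slopes. Summing over decompositions $d=\sum d^j$ with decreasing slopes, we get
\[
 \dim\bU(\n)_d\le\sum\prod_js(d^j)\le\sum\prod_ju(d^j)=\dim\bU(\n)_d .
\]
Hence $s(d)=u(d)$. The case $\tau=0$ is the assertion.
\end{proof}

\begin{Theorem}\label{thm:stable}
Assume $\zeta\cdot d=0$ and \eqref{eq:hyp}. The restriction of cycles to the $\zeta$-stable locus $\Lambda^{\mathrm s}_\zeta(d)$ induces an isomorphism
\[
 \big(\n^\zeta/[\n^\zeta,\n^\zeta]\big)_d\ \cong\ \Htop(\Lambda^{\mathrm s}_\zeta(d)).
\]
\end{Theorem}

\begin{proof}
Let $D\subset\bU^\zeta_d$ be spanned by the products of two elements of positive degree. By Proposition~\ref{prop:ss} the left hand side is $\bU^\zeta_d/D$. Elements of $D$ vanish on the stable locus. It remains to show that $[Z]\in D$ for each semistable component $Z$ which is not stable.

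The \emph{shape} of a semistable module is the multiset of the dimension vectors of its stable factors. The shape of a component is that of its general module. The existence of a flag with given dimension vectors is a closed condition. So the shape of any semistable module in a component is a refinement of the shape of the component. Likewise, the shape of any component occurring in a product refines the union of the shapes of the factors. By descending induction on the length, we may work modulo the components whose shape strictly refines that of $Z$. Let $\beta$ be the dimension of a stable quotient of a general module of $Z$.

(a) Suppose that the shape contains a vector other than $\beta$. For a semistable $M$, let $T(M)$ be the smallest submodule such that $M/T(M)$ is an iterated extension of stable modules of dimension $\beta$, and let $c(M)$ be the number of these. The submodule $T(M)$ is torsion. For general $M\in Z$ it is nonzero and proper. Let $c=c(M)$, and let $Z'$, $Z''$ be as in \eqref{eq:generic}.

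Consider a point $T_1\subset M_1$ of $q^{-1}(Z'\times Z'')$ such that $M_1$ is semistable of the same shape as $Z$. Then $M_1/T_1$ has $c$ stable factors, all of dimension $\beta$. So $c(M_1)\ge c$, and in case of equality $T_1=T(M_1)$. In that case the pair belongs to $\mathcal E^\circ(Z',Z'')$ and is the only one over $M_1$. Hence $[Z']*[Z'']$ equals $\pm[Z]$ plus components of the same shape with larger $c$. Descending induction on $c$ gives $[Z]\in D$.

(b) Suppose that the shape consists of $r\ge2$ copies of $\beta$. By \eqref{eq:hyp}, $p(\beta)\ne1$. If $p(\beta)=0$, then $(d,d)>2$. So $d$ is not a root and $D=\bU^\zeta_d$.

Let $p(\beta)\ge2$. By Lemma~\ref{lem:repeat}, a general module in any component of this shape has pairwise non-isomorphic factors. For stable components $Z_1,\dots,Z_r$ of $\Lambda(\beta)$, consider the stack of flags whose $j$-th subquotient lies in $Z_j$, these subquotients being stable and pairwise non-isomorphic. By Lemma~\ref{lem:ext} it is smooth over $\prod Z_j$, and empty or irreducible of dimension $p(d)-1$. It has finite fibers over $\cX(d)$. For a suitable choice of the $Z_j$ its image is dense in $Z$. Over a general point of a component of the present shape, only such flags contribute to $[Z_1]*\dots*[Z_r]$. So this product is a nonzero multiple of $[Z]$.
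\end{proof}

\section{Decomposition theorem and the branching}\label{sec:main}

We return to an arbitrary graph and an arbitrary $\lambda$. Let $\zeta$ refine $\eta$. Write $\pi=\pi_{\eta,\zeta}$ and $\cP=IC(\Ms_\zeta(d))$.

\subsection{Multiplicity spaces}

Let $x\in\cO$ be as in Section~\ref{subsec:local}. Put $s=\dim\cO$, $F=\pi^{-1}(x)$ and $F^{\mathrm s}=F\cap\Ms_\zeta(d)$. By Lemma~\ref{lem:sub}, $F^{\mathrm s}$ is the quotient of the $\widehat\zeta$-stable locus of $\widehat\Lambda(n)$ by the free action of $G_n/\C^*$. Proposition~\ref{prop:top}(1) gives
\begin{equation}\label{eq:fiber}
 \dim[X_x]\le p(d)-1-s/2,\qquad\dim F^{\mathrm s}\le p(d)-s/2 .
\end{equation}

\begin{Proposition}\label{prop:stalk}
The stalk $H^j(F,\cP)$ of $\pi_*\cP$ at $x$ vanishes for $j>-s$, and the natural map $H_c^{2p(d)-s}(F^{\mathrm s})\to H^{-s}(F,\cP)$ is an isomorphism.
\end{Proposition}

\begin{proof}
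Let $\cO'$ be a stratum of $\M_\zeta(d)\setminus\Ms_\zeta(d)$, and let $N_1,N_2,\dots$ be the distinct $\zeta$-stable factors of a point of $F\cap\cO'$. Each $\gr_\eta N_j$ is a sum of some of the $M_k$, and each $M_k$ occurs for some $j$. By \eqref{eq:fiber}, $N_j$ moves in a family of dimension at most $p(\dim N_j)-\sum p(\beta_k)$, where the sum is over those $k$ which occur in $N_j$. Adding over $j$, we obtain
\[
 \dim(F\cap\cO')\le\tfrac12(\dim\cO'-s).
\]
By the local product structure, the stalks of $\cP$ on $\cO'$ lie in degrees $<-\dim\cO'$. So $H^j_c(F\cap\cO',\cP)=0$ for $j\ge-s$, and hence $H^j(F\setminus F^{\mathrm s},\cP)=0$ for $j\ge-s$. Also $H^j_c(F^{\mathrm s},\cP)=H_c^{j+2p(d)}(F^{\mathrm s})$ vanishes for $j>-s$. We get the first assertion and an exact sequence
\[
 H^{-s-1}(F\setminus F^{\mathrm s},\cP)\to H_c^{2p(d)-s}(F^{\mathrm s})\to H^{-s}(F,\cP)\to0 .
\]
The complex $\cP$ underlies a pure Hodge module of weight $2p(d)$ \cite{Saito}. Thus the first term has weights at most $2p(d)-s-1$. The second term is cohomology of top degree, so it is pure of weight $2p(d)-s$. Therefore the first arrow is zero.
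\end{proof}

\subsection{The general formula}

We call a stratum $\cO$ of type $(\beta_k,n_k)_{k\in K}$ \emph{admissible} if $n_k=1$ whenever $p(\beta_k)\ge2$. For such a stratum put
\[
 (\gamma_k,m_k)=\begin{cases}(\beta_k,\,n_k)&\text{if }p(\beta_k)=0,\\ (n_k\beta_k,\,1)&\text{if }p(\beta_k)>0.\end{cases}
\]
Let $\g_\cO$ be the symmetric Kac--Moody algebra with index set $K$ whose Cartan matrix has off-diagonal entries $(\gamma_k,\gamma_l)$. Its graph is $\widehat Q^\flat$, and $m=n^\flat$. We regard $\zeta$ as the linear form $\alpha_k\mapsto\zeta\cdot\gamma_k$ on its root lattice, and define
\[
 \cL_\cO=\big(\n_\cO^\zeta/[\n_\cO^\zeta,\n_\cO^\zeta]\big)_m .
\]
The group $\fS_\cO$ acts on this space by the diagram automorphisms $f_k\mapsto f_{\sigma(k)}$.

\begin{Theorem}\label{thm:main}
Let $Q$ be any finite graph and $\lambda\in\C^I$. Suppose that $\zeta$ refines $\eta$ and that $d$ satisfies \eqref{eq:hyp}, as it does if $\Ms_\zeta(d)\neq\varnothing$. Then
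\[
 (\pi_{\eta,\zeta})_*IC(\Ms_\zeta(d))\ \cong\ \bigoplus_{\cO}IC(\cO,\cL_\cO),
\]
where $\cO$ runs over the admissible strata of $\M_\eta(d)$. The space $\cL_\cO$ has a basis, permuted by $\fS_\cO$, indexed by the $\zeta$-stable components of the nilpotent variety of $\g_\cO$ in degree $m$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:stalk} and Verdier duality, $\pi_*\cP$ is perverse. It is semisimple by the decomposition theorem \cite{BBD}. A simple summand with support $Y$ has a nonzero stalk in degree $-\dim Y$ at a general point of $Y$. If this point lies in $\cO$, the proposition forces $\dim Y=\dim\cO$. So only strata occur as supports. Moreover, over a dense open subset of $\cO$, the local system of $\cO$ is the permutation local system on the components of $F^{\mathrm s}$ of dimension $p(d)-s/2$.

These components correspond to the stable top components of $\widehat\Lambda(n)$. By Proposition~\ref{prop:top}(3) there are none unless $\cO$ is admissible, so assume that it is. The vector $n$ satisfies \eqref{eq:hyp} for $\widehat Q$, because $\alpha_k\mapsto\beta_k$ is an isometry which takes $n$ to $d$. The vector $m$ satisfies \eqref{eq:hyp} for $\widehat Q^\flat$: either some $m_k$ is $1$, or $\widehat Q^\flat=\widehat Q$ and $m=n$. By Lemma~\ref{lem:flat} our components correspond to the stable components $Z$ of $\widehat\Lambda^\flat(m)$. By Theorem~\ref{thm:stable} these index a basis of $\cL_\cO$.

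It remains to compute the monodromy. Over $\widetilde\cO$ the factors $M_k$ are labelled. So we can attach to a component of $F^{\mathrm s}$ the set of sequences of labels of the $\eta$-Jordan--H\"older series of its general module. Keep only the sequences in which each label $k$ with $p(\beta_k)>0$ forms a single block, and contract this block to one letter. By Lemma~\ref{lem:sub}, the result is the set of words of $Z$. By Lemma~\ref{lem:words} it distinguishes the components.

The existence of a series with given labels is a constructible condition on $\widetilde\cO\times_\cO\pi^{-1}(\cO)^{\mathrm s}$. Hence, over a dense open subset of $\widetilde\cO$, the set of words of a component does not change under continuation. The local system is therefore trivial on $\widetilde\cO$, and $\fS_\cO$ acts on the components by permuting the letters in their words.

We compare this with the diagram automorphisms. A change of orientation only changes the signs of some maps, so we are free to orient $\widehat Q^\flat$. Order the $\fS_\cO$-orbits in $K$, and orient the edges between different orbits by this order. Two vertices $k\ne l$ of one orbit are joined by an even number $-(\gamma_k,\gamma_k)$ of edges, and we orient half of them each way. Then every $\sigma\in\fS_\cO$ lifts to an automorphism of the quiver. It induces an automorphism of the algebra \eqref{eq:U} which sends $f_k$ to $f_{\sigma(k)}$ and acts on the components by permuting the letters in their words. So the two actions agree.
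\end{proof}

\begin{Remark}
The theorem also gives the direct images from the other strata of $\M_\zeta(d)$. Let $\cO'$ be one of them, of type $(\beta'_j,n'_j)$, and let $\psi$ be a representation of $\fS_{\cO'}$. The morphism $\kappa\colon(N_j)\mapsto\bigoplus N_j^{\oplus n'_j}$ is finite for both $\zeta$ and $\eta$, and it commutes with $\pi$. Since $\kappa_*\boxtimes_jIC(\Ms_\zeta(\beta'_j))$ is the IC sheaf of the regular representation on $\cO'$, we have
\[
 \pi_*IC(\cO',\psi)\cong\Big(\psi\otimes\kappa_*\boxtimes_j\pi_*IC(\Ms_\zeta(\beta'_j))\Big)^{\fS_{\cO'}} .
\]
\end{Remark}

\subsection{The restriction to a centralizer}

Let $\g$ be a symmetric Kac--Moody algebra and $V$ an irreducible integrable highest weight module. It has a positive definite contravariant Hermitian form \cite[Theorem~11.7]{Kac}, and $\g^\zeta$ is closed under taking adjoints. Hence $V$ is a direct sum of modules $V^\zeta(\nu)$. The highest weight vectors for $\g^\zeta$ form the orthogonal complement of $\n^\zeta V$, so
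\begin{equation}\label{eq:coinv}
 \Hom_{\g^\zeta}(V^\zeta(\nu),V)\cong(V/\n^\zeta V)_\nu .
\end{equation}

Now let $\cO$ be an admissible stratum of a framed variety $\M_\eta(\bv,\bw)$. Exactly one factor is nonzero at the framing vertex. We label it by $\infty\in K$. Let $\g'_\cO$ be the Kac--Moody algebra of the vertices $K\setminus\{\infty\}$, with fundamental weights $\Lambda_k$, and put
\[
 \bw_\cO=-\sum_{k\neq\infty}(\gamma_k,\gamma_\infty)\Lambda_k,\qquad\bv_\cO=\sum_{k\ne\infty}m_k\alpha_k .
\]

\begin{Corollary}\label{cor:branch}
\textup{(1)} In the framed case, the local systems of Theorem~\ref{thm:main} are
\[
 \cL_\cO\cong\Hom_{(\g'_\cO)^\zeta}\big(V^\zeta(\bw_\cO-\bv_\cO),\,V(\bw_\cO)\big).
\]

\textup{(2)} If $Q$ has no loops and $\lambda=0$, then \eqref{eq:intro} holds for all $\zeta\in\R^I$, $\bv$ and $\bw$. The multiplicity of $V^\zeta(\bw-\bv)$ in $V(\bw)$ is the number of irreducible components of $\Ms_\zeta(\bv,\bw)\cap\pi_{0,\zeta}^{-1}(0)$.
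\end{Corollary}

\begin{proof}
(1) We have $m_\infty=1$. The part of $\n_\cO$ of degree one in $\alpha_\infty$ is the $\g'_\cO$-module $V(\bw_\cO)$ \cite[Lemma~2.14]{N09}. In a bracket of degree $m$, one entry lies in this module and the other in $\n'_\cO$. So $\cL_\cO$ is the weight space of $V(\bw_\cO)/(\n'_\cO)^\zeta V(\bw_\cO)$ of weight $\bw_\cO-\bv_\cO$. Apply \eqref{eq:coinv}.

(2) A regular stratum consists of the points $M\oplus\bigoplus S_i^{\oplus(v_i-v'_i)}$ with $M\in\Ms_0(\bv',\bw)$. It is admissible and $\fS_\cO$ is trivial. The graph of $\g'_\cO$ is the support of $\bv-\bv'$ in $Q$, and $\bw_\cO$ is the restriction of the weight $\bw-\bv'$. The vertices outside this support do not affect the weight space in \eqref{eq:coinv}. So (1) gives \eqref{eq:intro}. The last assertion is the case $\bv'=0$.
\end{proof}

If all $\zeta_i\ge0$, then $\g^\zeta$ is a Levi subalgebra, and we recover Theorems~5.6 and~5.10 of \cite{N09}.

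\subsection{Relevant strata}

Let $\zeta$ be generic, so that $\M_\zeta(\bv,\bw)$ is smooth. A stratum is \emph{relevant} if it occurs in the direct image of the constant sheaf.

\begin{Corollary}\label{cor:relevant}
A stratum of $\M_\eta(\bv,\bw)$ in the image of $\pi_{\eta,\zeta}$ is relevant if and only if it is admissible.
\end{Corollary}

\begin{proof}
Only admissible strata occur in Theorem~\ref{thm:main}. Let $\cO$ be admissible and in the image. As $\zeta$ is generic, $\cL_\cO$ is the root space $(\n_\cO)_m$. So we must show that $m$ is a root of $\widehat Q^\flat$. We know that $n$ is a root of $\widehat Q$, since $\widehat\Lambda(n)$ contains a stable module. If $\widehat Q$ has no loops we are done.

Otherwise $n$ is imaginary. That is, reflections at vertices without loops carry it to a positive vector with connected support which pairs nonpositively with the simple roots at all such vertices. Let $Q^+$ be obtained from $\widehat Q^\flat$ by adding a loop at each $k$ with $p(\beta_k)>0$. The map $\alpha_k\mapsto t_k\alpha_k$ sends $m$ to $n$. It preserves supports and the pairings with simple roots at vertices without loops, so it commutes with the reflections. Hence $m$ is a root of $Q^+$. By Kac's theorem \cite{Kac2} the positive roots are the dimension vectors of the indecomposable representations of a quiver. The added loops act on one-dimensional spaces, so they do not affect indecomposability. Therefore $m$ is a root of $\widehat Q^\flat$.
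\end{proof}

\begin{Example}
Take two vertices joined by three edges, $\lambda=\eta=0$, all $\zeta_i>0$ and $\bw\ne0$. There are simple modules $N$ of dimension $\beta=(1,1)$, and $p(\beta)=2$. The stratum of the points $N^{\oplus2}$ in $\M_0(2\beta,\bw)$ is not admissible. It lies in the image: on the local graph, a nilpotent Jordan block along one loop and a cyclic covector give a stable module. So non-relevant strata occur even for graphs without loops.
\end{Example}

\section{Convolution algebra and centralizers}\label{sec:conv}

In this section $Q$ has no loops. We fix $\bw\ne0$ and omit it from the notation. Convolution of correspondences is written $\circ$.

\subsection{Change of chamber}

Let $\M_+(\bv)$ be the quiver variety for a parameter with positive entries. Here stability means that no nonzero submodule vanishes at $\infty$. Let $\mathfrak P_i(\bv)\subset\M_+(\bv+\alpha_i)\times\M_+(\bv)$ be the Hecke correspondence, formed by the pairs $(M,T)$ with $T\subset M$ and $M/T=S_i$. For $\lambda=0$ there is a homomorphism $\rho$ from $\bU(\g)$ to the convolution algebra with
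\[
 \rho(f_i)=-\sum_\bv(-1)^{\langle(\bv,1),\alpha_i\rangle}[\mathfrak P_i(\bv)],\qquad
 \rho(e_i)=\pm\sum_\bv(-1)^{\langle\alpha_i,(\bv,1)\rangle}\,{}^t[\mathfrak P_i(\bv)],
\]
such that $\h$ acts on $\M_+(\bv)$ with weight $\bw-\bv$. The sign $\pm$ does not depend on $\bv$. See \cite{N98}, and \cite{N01,Var} for the signs; we have used the freedom to replace $(e_i,f_i)$ by $(-e_i,-f_i)$. Let $X\mapsto X^*$ be the anti-involution of $\bU(\g)$ exchanging $e_i$ and $f_i$. As $(\bv,\alpha_i)=p(\bv)-p(\bv+\alpha_i)-1$, the signs telescope along a monomial. So for homogeneous $X$ we have
\begin{equation}\label{eq:transpose}
 {}^t\rho(X)=\pm\rho(X^*)\qquad\text{on each }\M_+(\bv^1)\times\M_+(\bv^2).
\end{equation}

We now let $\lambda$ vary in $\C^I$. Let $\cX(\bv)$ be the stack of framed modules, where we divide by $G_\bv$ only. It contains $\M_\theta(\bv)$ as an open substack for each generic $\theta$, and the latter forms a smooth family over $\C^I$. For $Y=\M_\theta(\bv^1)$ let $\cZ(\bv,Y)\subset\cX(\bv)\times Y$ consist of the pairs on which the traces of all cycles of positive length agree. Equivalently, the two semisimplifications agree up to copies of the $S_j$. Such copies do not change the dimension of a stratum. So \eqref{eq:fiber} gives, for every $\lambda$,
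\begin{equation}\label{eq:dimZ}
 \dim\cZ(\bv,Y)\le p(\bv,1)+p(\bv^1,1).
\end{equation}
Let $\cH(\bv,Y)$ be the span of the components of this dimension. If $\lambda_i=0$, the Hall products $f_i*\xi$ and $\xi*f_i$ map $\cH(\bv,Y)$ to $\cH(\bv+\alpha_i,Y)$. For $\lambda=0$ we get a $\bU(\n)$-bimodule. These products commute with convolution in the factor $Y$.

For general $\lambda$ all framed modules are simple, so $\cX(\bv)=\M_\theta(\bv)$. Take the closure of the family of diagonals in the total space over $\C^I$, and then its Gysin restriction to a fiber. This defines, for each $\lambda$, a class
\[
 \Theta_\theta(\bv)\in\cH(\bv,\M_\theta(\bv)),
\]
whose restriction to $\M_\theta(\bv)\times\M_\theta(\bv)$ is the diagonal.

Hall products and convolutions are composed of smooth pull-backs, refined Gysin maps and proper push-forwards. So they commute with Gysin restriction \cite[Chapter~6]{Ful}. This gives the following \emph{specialization principle}. If an identity between classes in $\cH$ is defined in the family over a linear subspace $C\subset\C^I$ and holds for general $\lambda\in C$, then it holds for $\lambda=0$. Indeed, the difference of the two sides is a cycle over $C$ all of whose components dominate $C$, by \eqref{eq:dimZ}.

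Choose a generic $\theta$ for each $\bv$. It may depend on $\bv$. Let $\Phi$ be the restriction of $\Theta_+(\bv)$ to $\M_\theta(\bv)\times\M_+(\bv)$. The specialization principle for $C=\C^I$ shows that ${}^t\Phi$ is inverse to $\Phi$ and that $\Theta_\theta=\Theta_+\circ{}^t\Phi$. For $\lambda=0$ we define
\[
 \rho_\theta(X)=\Phi\circ\rho(X)\circ{}^t\Phi .
\]
This is the action for the chamber of $\theta$ which is sketched, in terms of small maps, in \cite[Section~5.3]{N09}. It also satisfies \eqref{eq:transpose}.

\subsection{A commutator formula}

Fix $i\in I$ and $Y$, and let $C=\{\lambda_i=0\}$. Put $U=W_i\oplus\bigoplus_{\mathrm i(h)=i}V_{\mathrm o(h)}$, where $h$ runs over the oriented edges of $Q$, and $u=\dim U$. We vary only the entry $k=v_i$ of $\bv$, and write $\cH_k=\cH(\bv,Y)$. For $\lambda\in C$ let $\sL,\sR\colon\cH_k\to\cH_{k+1}$ be the left and right Hall products by $f_i$ with the sign omitted. Since $(\alpha_i,(\bv,1))=2k-u$, we have
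\begin{equation}\label{eq:ad}
 f_i*\xi-\xi*f_i=\pm\big(\sL-(-1)^u\sR\big)\xi .
\end{equation}

We define an operator $\partial\colon\cH_k\to\cH_{k-1}$, which is zero for $k=0$. Regard $\xi\in\cH_k$ as an invariant cycle in $\bM(\bv,1)\times Y$. Write $V_i=V_i'\oplus\ell$ with $\dim\ell=1$, and let $\C^*$ act with weight $z$ on $\ell$. The fixed locus is the corresponding variety for $k-1$, whose top dimension is smaller by $u$. By the localization theorem \cite{EG}, after inverting $z$ the class $\xi$ is the push-forward of a unique class on the fixed locus. For reasons of degree, this class has the form
\[
 z^{-u}\,\partial\xi+O(z^{-u-1}),\qquad\partial\xi\in\cH_{k-1}.
\]
Clearly $\partial$ commutes with convolution in the factor $Y$.

\begin{Lemma}\label{lem:residue}
\textup{(1)} On $\cH_k$ we have $\partial\sL+\sL\partial=(-1)^k$ and $\partial\sR+\sR\partial=(-1)^{k+u}$.

\textup{(2)} $\partial\,\Theta_+(\bv)=0$.

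\textup{(3)} Let $\lambda$ be general in $C$. If $\xi\in\cH_k$ vanishes on $\M_+(\bv)\times Y$ and $\partial\xi=0$, then $\xi=0$.
\end{Lemma}

\begin{proof}
(1) Let $V_i^+=V_i\oplus\ell$, and let $\mathbb P$ be the space of lines $\ell'\subset V_i^+$. The cycle $\sL\xi$ is obtained as follows. Form the bundle over $\mathbb P$ whose fiber is the cycle $\xi$ for the space $V_i^+/\ell'$. Lift the map $U\to V_i^+/\ell'$ to $V_i^+$ in all ways; the lifts form an affine bundle modelled on $\Hom(U,\ell')$. Intersect with the moment map equation, which is a section of $\Hom(V_i^+/\ell',\ell')=T^*\mathbb P$. Finally forget $\ell'$.

We apply localization. The fixed components of $\mathbb P$ are the point $\ell$ and the hyperplane $\mathbb P(V_i)$. At each of them, the Euler class of the moving part of $T^*\mathbb P$ divided by that of $T\mathbb P$ is a sign: it is $(-1)^k$ at the point and $-1$ at the hyperplane. At the point, the action on $\xi$ is trivial and $\Hom(U,\ell)$ has Euler class $z^u$. So the contribution is $(-1)^kz^{-u}\xi$. At the hyperplane, $\Hom(U,\ell')$ is fixed, and we must localize $\xi$ itself. The fixed parts of the construction are those which define $\sL$ on $\cH_{k-1}$. So the leading term of the contribution is $-z^{-u}\sL\partial\xi$. This proves the first formula. For $\sR$, lines are replaced by hyperplanes and $\Hom(U,\ell)$ by $\Hom(\ell,U)$, whose Euler class is $(-z)^u$.

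(2) A fixed module has $S_i$ as a direct summand. So the fixed locus in the total family over $\C^I$ lies over $C$. After localization, the closure of the diagonals is therefore pushed forward from the part over $C$. Its Gysin restriction to $C$ is then a multiple of the equivariant Euler class of the normal bundle of $C$ in $\C^I$. This Euler class is zero.

(3) A submodule vanishing at $\infty$ has dimension vector orthogonal to $\lambda$, so it is supported at $i$. Thus a module $M$ is unstable if and only if $c=\dim\Hom(S_i,M)$ is positive. Let $Z$ be a component occurring in $\cH_k$ with general value $c>0$. The submodule $S_i^{\oplus c}$ is torsion. As in \eqref{eq:generic}, $Z$ comes from a component $Z''$ in $\cH_{k-c}$, and $\sL^c[Z'']$ is a nonzero multiple of $[Z]$ plus components with larger $c$. By descending induction on $c$ we get $[Z]\in\sL\cH_{k-1}$.

Put $\sL'=(-1)^j\sL$ on $\cH_j$, so that $[\partial,\sL']=1$ by (1). We have shown that $\xi=\sL'\xi'$ for some $\xi'$. If $\xi'\ne0$, take $j$ maximal with $\partial^j\xi'\ne0$. Then $\partial^{j+1}\xi=(j+1)\partial^j\xi'\ne0$, a contradiction.
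\end{proof}

\begin{Proposition}\label{prop:commutator}
For $\lambda=0$ and $X\in\n_\alpha$ we have
\[
 X*\Theta_+(\bv)-\Theta_+(\bv)*X=\Theta_+(\bv+\alpha)\circ\rho(X).
\]
\end{Proposition}

\begin{proof}
Hall products commute with convolution in $Y$. So if the formula holds for two elements and all $\bv$, it holds for their bracket. Hence we may take $X=f_i$. The left hand side $\Xi$ is then defined in the family over $C$. Let $P$ be its restriction to $\M_+(\bv+\alpha_i)\times\M_+(\bv)$.

The classes $\Xi$ and $\Theta_+(\bv+\alpha_i)\circ P$ agree on the stable locus. Both are killed by $\partial$, by \eqref{eq:ad} and Lemma~\ref{lem:residue}(1),(2). By part (3) of the lemma they are equal for general $\lambda\in C$, and hence for $\lambda=0$.

It remains to see that $P=\rho(f_i)$ for $\lambda=0$. The term $f_i*\Theta_+$ vanishes on the stable locus. In the other term, a submodule $T\subset M$ with quotient $S_i$ is stable if $M$ is, and on stable $T$ the class $\Theta_+$ is the diagonal. So, apart from the sign which appears in $\rho(f_i)$, the class $P$ is cut out by the moment map equations in the smooth space of such pairs $T\subset M$. These equations take values in $\mathrm L(M,T)$, the sum being over $I$. An element of the dual space $\mathrm L(T,M)$ which kills the image of their differential is a homomorphism $T\to M$ vanishing at $\infty$. It is zero by stability. So the equations are transversal, and they cut out $[\mathfrak P_i(\bv)]$.
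\end{proof}

\subsection{The action of the centralizer}

Let $\lambda=0$ and $\zeta\in\R^I$. For each $\bv$ choose any generic $\theta$ which refines $\zeta$. For $x\in\Ms_0(\bv')$, the sum over $\bv$ of the spaces $\Htop(\pi_{0,\theta}^{-1}(x))$ is a $\g$-module under $\rho_\theta$. It is isomorphic to $V=V(\bw-\bv')$ by \cite[Theorem~10.2]{N98} and the isomorphism $\Phi$. Its weight space $V_{\bw-\bv}$ is the multiplicity space of $IC(\Ms_0(\bv'))$ in $(\pi_{0,\theta})_*\C_{\M_\theta(\bv)}[\dim]$. As $\pi_{\zeta,\theta}$ is an isomorphism over $\Ms_\zeta(\bv)$, there is a canonical decomposition
\begin{equation}\label{eq:split}
 (\pi_{\zeta,\theta})_*\C_{\M_\theta(\bv)}[\dim]=IC(\Ms_\zeta(\bv))\oplus\cP',
\end{equation}
where $\cP'$ is supported off the stable locus. It induces a decomposition $V_{\bw-\bv}=A\oplus A'$, in which $A$ is the multiplicity space in \eqref{eq:intro}.

\begin{Theorem}\label{thm:action}
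\textup{(1)} Let $X\in\n_\alpha$ with $\zeta\cdot\alpha=0$. Then $\rho_\theta(X)$ and ${}^t\rho_\theta(X^*)$ are supported on the pairs $(M,M')\in\M_\theta(\bv+\alpha)\times\M_\theta(\bv)$ such that
\[
 \gr_\zeta M\cong\gr_\zeta M'\oplus N
\]
for some nilpotent $N\in\M_\zeta(\alpha)$.

\textup{(2)} The subspace $A\subset V_{\bw-\bv}$ is the space of highest weight vectors for $\g^\zeta$ of weight $\bw-\bv$.
\end{Theorem}

\begin{proof}
(1) Compose the formula of Proposition~\ref{prop:commutator} with ${}^t\Phi$ on the right, and restrict to $\M_\theta(\bv+\alpha)$. We find that $\rho_\theta(X)$ is the restriction of $X*\Theta_\theta(\bv)-\Theta_\theta(\bv)*X$. Let $(M,M')$ be in its support. Then $M$ is an extension, in one order or the other, of a nilpotent module $N_1$ of dimension $\alpha$ and a framed module $M_1$ such that $(M_1,M')$ is in the support of $\Theta_\theta(\bv)$. As $M$ is $\zeta$-semistable and $\zeta\cdot\alpha=0$, both $N_1$ and $M_1$ are $\zeta$-semistable, and $\gr_\zeta M=\gr_\zeta M_1\oplus\gr_\zeta N_1$.

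On the open part of the total family where $M_1$ is $\zeta$-semistable, the condition $\gr_\zeta M_1=\gr_\zeta M'$ is closed. It holds on the diagonals, and hence on the support of $\Theta_\theta(\bv)$. This proves the assertion for $X$. For $X^*$ use \eqref{eq:transpose}.

(2) The restriction from $V_{\bw-\bv}$ to the top homology of the $\zeta$-stable part of the fiber is surjective and kills $A'$. Its target has dimension $\dim A$ by Proposition~\ref{prop:stalk}. So its kernel is $A'$. By (1) it kills $(\n^\zeta V)_{\bw-\bv}$. By \eqref{eq:intro} and \eqref{eq:coinv} this subspace has codimension $\dim A$. Hence $A'=(\n^\zeta V)_{\bw-\bv}$.

Verdier duality gives a nondegenerate bilinear form on each weight space, namely the intersection form in a transversal slice. Transposed correspondences act by adjoint operators (see \cite[Chapter~8]{CG}). The two summands in \eqref{eq:split} are self-dual and have no common constituent, so $A$ is the orthogonal complement of $A'$. By \eqref{eq:transpose} this complement consists of the vectors killed by $X^*$ for all $X\in\n^\zeta$.
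\end{proof}

\begin{Remarks}
Suppose that $Q$ is affine and $\zeta\cdot\delta=0$, as in \cite[Section~5.3]{N09}. Then $\g^\zeta$ is the affinization of a reductive Levi subalgebra $\mathfrak l$ of the underlying simple Lie algebra. Let $\mathfrak a$ be the sum of $\h$ and the affinization of $[\mathfrak l,\mathfrak l]$. This is the subalgebra used in \cite[Theorem~5.15]{N09}.

(1) In the degree of a Chevalley generator of $\mathfrak a$, the only possible $N$ in Theorem~\ref{thm:action}(1) is one of the rigid stable modules denoted $S_i$, $B_c$ in \cite[Section~3.1]{N09}. So $\rho_\theta$ maps $\bU(\mathfrak a)$ into the convolution algebra of the partial resolution, as it is defined there. The top homology groups of the fibers of $\pi_{\zeta,\theta}$ thus become integrable $\mathfrak a$-modules, which are determined by the characters computed there. Therefore the isomorphism in \cite[Theorem~5.15(2)]{N09} holds as an isomorphism of $\mathfrak a$-modules.

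(2) In this case $\mathcal R=0$ in \eqref{eq:intro}. Indeed, a non-regular stratum $\cO$ has a vertex $k$ with $\gamma_k\in\Z\delta$ and $m_k=1$. The element $f_k$ is central in $\n'_\cO$ and lies in $(\n'_\cO)^\zeta$, so $\cL_\cO=0$. For the relation of the type $A$ case to the double affine Grassmannian, see \cite{BF}.

(3) One cannot replace $\g^\zeta$ by $\mathfrak a$ in \eqref{eq:intro}, although \cite[Remarks~5.17(1)]{N09} would imply this. In type $A_1^{(1)}$ take $\zeta\ne0$, $\bw=\Lambda_0$ and $\bv=\delta$. Then $\mathfrak a=\h$, and $\Lambda_0-\delta$ is a weight of $V(\Lambda_0)$, but $\M_\zeta(\bv,\bw)=T^*\mathbb P^1$ has no stable point. The weight vector is obtained from the highest one by the Heisenberg subalgebra of $\g^\zeta$, and it is represented by the exceptional curve. So the vanishing asserted in that remark fails. Theorem~5.15 of \cite{N09} is not affected.
\end{Remarks}

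\begin{thebibliography}{99}\small

\bibitem{AO} Aganagic M., Okounkov A., Quasimap counts and Bethe eigenfunctions, \emph{Mosc. Math. J.} \textbf{17} (2017), 565--600.

\bibitem{Bar} Baranovsky V., The variety of pairs of commuting nilpotent matrices is irreducible, \emph{Transform. Groups} \textbf{6} (2001), 3--8.

\bibitem{BKT} Baumann P., Kamnitzer J., Tingley P., Affine Mirkovi\'c--Vilonen polytopes, \emph{Publ. Math. IH\'ES} \textbf{120} (2014), 113--205.

\bibitem{BBD} Beilinson A., Bernstein J., Deligne P., Faisceaux pervers, \emph{Ast\'erisque} \textbf{100} (1982).

\bibitem{BS} Bellamy G., Schedler T., Symplectic resolutions of quiver varieties, \emph{Selecta Math.} \textbf{27} (2021), arXiv:1602.00164.

\bibitem{BM} Borho W., MacPherson R., Partial resolutions of nilpotent varieties, \emph{Ast\'erisque} \textbf{101--102} (1983), 23--74.

\bibitem{BD} Botta T.M., Davison B., Okounkov's conjecture via BPS Lie algebras, arXiv:2312.14008.

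\bibitem{Bo} Bozec T., Quivers with loops and generalized crystals, \emph{Compos. Math.} \textbf{152} (2016), 1999--2040.

\bibitem{BF} Braverman A., Finkelberg M., Pursuing the double affine Grassmannian II: Convolution, \emph{Adv. Math.} \textbf{230} (2012), 414--432.

\bibitem{CG} Chriss N., Ginzburg V., \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{CB1} Crawley-Boevey W., Geometry of the moment map for representations of quivers, \emph{Compos. Math.} \textbf{126} (2001), 257--293.

\bibitem{CB2} Crawley-Boevey W., Normality of Marsden--Weinstein reductions for representations of quivers, \emph{Math. Ann.} \textbf{325} (2003), 55--79.

\bibitem{CBV} Crawley-Boevey W., Van den Bergh M., Absolutely indecomposable representations and Kac--Moody Lie algebras, \emph{Invent. Math.} \textbf{155} (2004), 537--559.

\bibitem{Dav} Davison B., BPS Lie algebras and the less perverse filtration on the preprojective CoHA, arXiv:2007.03289.

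\bibitem{DHS} Davison B., Hennecart L., Schlegel Mejia S., BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories, arXiv:2303.12592.

\bibitem{EG} Edidin D., Graham W., Localization in equivariant intersection theory and the Bott residue formula, \emph{Amer. J. Math.} \textbf{120} (1998), 619--636.

\bibitem{FMV} Frenkel I., Malkin A., Vybornov M., Quiver varieties, affine Lie algebras, algebras of BPS states, and semicanonical basis, arXiv:math-ph/0206012.

\bibitem{Ful} Fulton W., \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Hen} Hennecart L., Geometric realisations of the unipotent enveloping algebra of a quiver, \emph{Adv. Math.} \textbf{441} (2024), arXiv:2209.06552.

\bibitem{Kac2} Kac V.G., Infinite root systems, representations of graphs and invariant theory II, \emph{J. Algebra} \textbf{78} (1982), 141--162.

\bibitem{Kac} Kac V.G., \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

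\bibitem{King} King A., Moduli of representations of finite dimensional algebras, \emph{Quart. J. Math.} \textbf{45} (1994), 515--530.

\bibitem{Lu1} Lusztig G., Quivers, perverse sheaves, and quantized enveloping algebras, \emph{J. Amer. Math. Soc.} \textbf{4} (1991), 365--421.

\bibitem{Lu2} Lusztig G., Semicanonical bases arising from enveloping algebras, \emph{Adv. Math.} \textbf{151} (2000), 129--139.

\bibitem{MO} Maulik D., Okounkov A., Quantum groups and quantum cohomology, \emph{Ast\'erisque} \textbf{408} (2019).

\bibitem{N98} Nakajima H., Quiver varieties and Kac--Moody algebras, \emph{Duke Math. J.} \textbf{91} (1998), 515--560.

\bibitem{N01} Nakajima H., Quiver varieties and finite dimensional representations of quantum affine algebras, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 145--238.

\bibitem{N09} Nakajima H., Quiver varieties and branching, \emph{SIGMA} \textbf{5} (2009), 003.

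\bibitem{Saito} Saito M., Mixed Hodge modules, \emph{Publ. RIMS} \textbf{26} (1990), 221--333.

\bibitem{SV} Schiffmann O., Vasserot E., On cohomological Hall algebras of quivers: generators, \emph{J. Reine Angew. Math.} \textbf{760} (2020), 59--132.

\bibitem{Tin} Tingley P., A quiver variety approach to root multiplicities, arXiv:1910.04637.

\bibitem{Toda} Toda Y., Gopakumar--Vafa invariants and wall-crossing, \emph{J. Differential Geom.} \textbf{123} (2023), 141--193.

\bibitem{Var} Varagnolo M., Quiver varieties and Yangians, \emph{Lett. Math. Phys.} \textbf{53} (2000), 273--283.

\end{thebibliography}

\end{document}
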